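\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\bfp}{\mathbf p}
\newcommand{\bfq}{\mathbf q}
\newcommand{\bfr}{\mathbf r}
\newcommand{\bfh}{\mathbf h}
\newcommand{\bfm}{\mathbf m}
\newcommand{\bfu}{\mathbf u}
\newcommand{\bfv}{\mathbf v}
\newcommand{\KK}{\mathbb K}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\mcL}{\mathcal L}
\newcommand{\mcD}{\mathcal D}
\newcommand{\hD}{\widehat{\mathcal D}}
\newcommand{\mcP}{\mathcal P}
\newcommand{\mcQ}{\mathcal Q}
\newcommand{\mcT}{\mathcal T}
\newcommand{\mcV}{\mathcal V}
\newcommand{\mcZ}{\mathcal Z}
\newcommand{\sfq}{\mathsf q}
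\newcommand{\sft}{\mathsf t}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\wt}{wt}

\title[First-order equations for the series of hypermaps]{First-order equations for the series of hypermaps with full degree profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ben Dali proved that the series counting hypermaps by the degrees of their vertices, hyperedges and faces is characterized by a differential equation of infinite order, as is its Jack deformation. We lower the order to one: a rooted version of the series, with three catalytic variables, is the unique solution of three first-order linear equations. The same holds for any number of alphabets and for Macdonald polynomials. For connected hypermaps, we obtain quadratic equations of Tutte type.

We also prove that the catalytic variables cannot be dropped. In the orientable case, and for a formal Jack parameter, a linear differential operator of bounded degree annihilates the unrooted series only if it annihilates each term of its expansion in Jack polynomials. Hence no system of Virasoro, $W$ or cut-and-join type characterizes this series.
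\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generating series of hypermaps}
A \emph{hypermap} is a graph cellularly embedded in a closed surface, together with a proper coloring of its faces in two colors. The surface need not be connected or orientable. The \emph{profile} of a hypermap consists of three partitions, which list the half-degrees of the vertices and the degrees of the faces of each color.

Let $J_\lambda$ be the Jack polynomial of parameter $\alpha=1+b$, written in the power sums $\bfp=(p_1,p_2,\dots)$, and let $j_\lambda$ be its squared norm. Goulden and Jackson \cite{GJ96} introduced the series
$$\tau(t,\bfp,\bfq,\bfr):=\sum_\lambda \frac{t^{|\lambda|}}{j_\lambda}J_\lambda(\bfp)J_\lambda(\bfq)J_\lambda(\bfr).$$
It counts oriented hypermaps by profile when $\alpha=1$, and hypermaps on all surfaces when $\alpha=2$ \cite{GJ96b}.

Once an alphabet is specialized, for instance by $r_i=u$ for all $i$, series of this kind are determined by differential constraints of finite order \cite{CD22,CDO24}. Two-alphabet series of Macdonald polynomials are characterized by functional equations in \cite{BBD25}. Here we keep all the alphabets.

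\subsection{Jack characters and structure coefficients}
Let $g^\pi_{\mu,\nu}$ be the structure coefficients of Jack characters, and let
$$G(t,\bfp,\bfq,\bfr):=\sum_{\pi,\mu,\nu}\frac{g^\pi_{\mu,\nu}}{z_\pi\alpha^{\ell(\pi)}}\,t^{|\mu|+|\nu|-|\pi|}p_\pi q_\mu r_\nu .$$
For $\alpha\in\{1,2\}$, this series counts hypermaps in which some faces of degree one are marked. We only need the following formula \cite[Proposition 3.5]{BD24}, which the reader may take as the definition of $G$:
\begin{equation}\label{eq G tau}
G=\mcT\tau,\qquad \mcT:=\exp\Big(-\frac{p_1}{\alpha t}\Big)\exp\Big(\frac1t\frac{\partial}{\partial q_1}+\frac1t\frac{\partial}{\partial r_1}\Big).
\end{equation}

The main theorem of Ben Dali \cite[Theorem 1.5 and Proposition 6.2]{BD24} says that $G$ is characterized by the equation
\begin{equation}\label{eq BD}
\sum_{n\geq1}\frac{(-t)^n}{n}\Big(\mathcal B_n(\bfq,u)+\mathcal B_n(\bfr,u)-\mathcal B_n^\perp(\bfp,u)\Big)G=0,
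\end{equation}
where the $\mathcal B_n$ are the operators of Chapuy and Do\l\k{e}ga \cite{CD22} and $\perp$ denotes the adjoint. Since $\mathcal B_n$ has order $n$, equation \eqref{eq BD} has infinite order. Ben Dali also remarks that the usual Tutte decomposition appears to be unavailable for the full series.

\subsection{Main theorem}
Let $\KK=\mathbb Q(\alpha)$, where $\alpha$ is an indeterminate or a positive real number. We attach to $\bfp$ a catalytic variable $x$. For $f\in\KK[\bfp]$ and $i\geq0$, set
\begin{equation}\label{eq L Jack}
\mcL(x^if):=b\,i\,x^if+\sum_{j=1}^{i}x^{i-j}p_jf+\alpha\sum_{j\geq1}x^{i+j}\,j\frac{\partial f}{\partial p_j},
\qquad \Theta(x^if):=p_{i+1}f.
\end{equation}
The operator $\mcL$ is the Lax operator of Nazarov and Sklyanin \cite{NS13}. It has order one, and its coefficients have degree at most one in $\bfp$.

We attach in the same way $y$ to $\bfq$ and $z$ to $\bfr$. A subscript $x$, $y$ or $z$ indicates the pair on which an operator acts. For a variable $v$, let $\nabla_vf:=(f-f|_{v=0})/v$. Finally, we call an element of
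$$\mathcal A:=\KK[t^{\pm1},\bfq,\bfr,y,z]\llbracket\bfp,x\rrbracket$$
\emph{normalized} if it equals $1$ at $\bfp=0$, $x=0$.

\begin{thm}\label{thm main}
\leavevmode
\begin{enumerate}
\item There is a unique normalized $W=W(x,y,z)\in\mathcal A$ such that
\begin{equation}\label{eq main W}
\mcL_xW=\mcL_yW=\mcL_zW,\qquad W(x,y,0)=W(0,0,0)+txy\,\Theta_zW.
\end{equation}
It satisfies $W(0,0,0)=\tau$.
\item There is a unique normalized $R=R(x,y,z)\in\mathcal A$ such that
\begin{equation}\label{eq main R}
\begin{gathered}
(t\mcL_x+x)R=(t\mcL_y+\nabla_y)R=(t\mcL_z+\nabla_z)R,\\
(1-xy)\,R(x,y,0)=R(0,0,0)+txy\,\Theta_zR.
\end{gathered}
\end{equation}
It satisfies $R(0,0,0)=G$.
\end{enumerate}
\end{thm}

Thus three first-order equations determine the same series as \eqref{eq BD}. The first terms of $W$ are
$$W=1+t\Big(\frac{p_1q_1r_1}{\alpha}+xyr_1+xzq_1+yzp_1+b\,xyz\Big)+O(t^2).$$
For $\alpha=1$, the series $W$ counts hypermaps with a root edge, and $x,y,z$ record the three degrees at the root. Our proof does not use \eqref{eq BD}. It relies on the eigenvectors of $\mcL$, which were described by Mickler and Moll \cite{MM22} and by Mickler \cite{Mic23}.

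\subsection{Equations without catalytic variables}
One would prefer equations for $\tau$ or $G$ alone, like the Virasoro constraints. We show that no such equations can determine these series. By homogeneity, nothing is lost by setting $t=1$, and we do so in this subsection.

\begin{defi}\label{def bounded}
An operator has \emph{bounded degree} if, for some $d$, it is a possibly infinite linear combination of terms
$$\xi_1\cdots\xi_i\,\frac{\partial}{\partial\xi'_1}\cdots\frac{\partial}{\partial\xi'_j},\qquad i+j\leq d,$$
in which each monomial $\xi_1\cdots\xi_i$ occurs finitely many times. Here the $\xi$ and $\xi'$ are variables from any of the alphabets.
\end{defi}

The finiteness condition only ensures that the operator acts on formal power series. The coefficients are otherwise arbitrary, and the alphabets may be coupled in any way. Virasoro operators, $W$-operators, cut-and-join operators and each $\mathcal B_n$ have bounded degree.

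For $k$ alphabets, let
$$\tau_k:=\sum_\lambda \frac{t^{|\lambda|}}{j_\lambda}J_\lambda(\bfp^{(1)})\cdots J_\lambda(\bfp^{(k)}).$$

\begin{thm}\label{thm bounded}
Let $k\geq3$ and let $\mcQ$ be an operator of bounded degree. Assume that either $\alpha=1$ and $\mcQ$ has coefficients in $\CC$, or $b$ is an indeterminate and $\mcQ$ has coefficients in $\CC\llbracket b\rrbracket$. Then $\mcQ\,\tau_k=0$ if and only if
$$\mcQ\big(J_\lambda(\bfp^{(1)})\cdots J_\lambda(\bfp^{(k)})\big)=0\quad\text{for every partition }\lambda.$$
\end{thm}

The second case includes all coefficients in $\mathbb Q(\alpha)$ with no pole at $\alpha=1$. An example of such a $\mcQ$ is the difference of the Laplace--Beltrami operators in two alphabets.

\begin{cor}\label{cor bounded}
In either case of Theorem \ref{thm bounded}, no family of equations $\mcQ X=0$ of bounded degree characterizes $\tau$ or $G$, even if finitely many coefficients of $X$ are prescribed.
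\end{cor}

So an equation such as \eqref{eq BD} must have unbounded degree, and Theorem \ref{thm main} has no analogue without an auxiliary series. The bound $k\geq3$ is sharp, since $\alpha j\,\partial\tau_2/\partial p^{(1)}_j=p^{(2)}_j\tau_2$. Theorem \ref{thm bounded} says nothing about nonlinear equations, or about equations that would exist only at an isolated value $\alpha\neq1$.

\subsection{Constellations and Macdonald polynomials}
The series $\tau_k$ counts constellations and, for $\alpha=1$, coverings of the sphere with $k$ prescribed ramification profiles. Equation \eqref{eq BD} is extended to $k$ alphabets in \cite[Theorem 4.4]{BD24}. Our equations extend both to $k$ alphabets and to the modified Macdonald polynomials $\widetilde H_\lambda$, whose parameters we denote by $\sfq,\sft$. Put $M_j:=(1-\sfq^j)(1-\sft^j)$ and
$$\eta(w)=\sum_{n\in\ZZ}\eta_nw^n:=\exp\Big(-\sum_{j\geq1}\frac{p_jw^j}{j}\Big)\exp\Big(\sum_{j\geq1}M_jw^{-j}\frac{\partial}{\partial p_j}\Big).$$
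In the \emph{Macdonald case}, we take $\KK=\mathbb Q(\sfq,\sft)$ and $\kappa:=\sfq\sft$, and we replace \eqref{eq L Jack} by
\begin{equation}\label{eq L Mac}
\mcL(x^if):=\sum_{j\geq0}\kappa^jx^j\,\eta_{i-j}f,\qquad \Theta(x^if):=-\eta_{i+1}f.
\end{equation}
In this case $\tau_k$ denotes the genus zero series of Hausel, Letellier and Rodriguez-Villegas \cite{HLRV11},
$$\tau_k:=\sum_\lambda t^{|\lambda|}\frac{\widetilde H_\lambda(\bfp^{(1)})\cdots\widetilde H_\lambda(\bfp^{(k)})}{\prod_{s\in\lambda}(\sfq^{a(s)+1}-\sft^{l(s)})(\sfq^{a(s)}-\sft^{l(s)+1})},$$
where $a(s)$ and $l(s)$ are the arm and leg lengths. In the \emph{Jack case} we set $\kappa:=1$.

Let $\mcL_a$ and $\Theta_a$ act on the pair $(\bfp^{(a)},x_a)$. Let $\mathcal A_k$ be the ring of power series in $(\bfp^{(1)},x_1)$ whose coefficients are polynomials in $t^{\pm1}$ and the other variables. As before, normalized means that the constant coefficient is $1$.

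\begin{thm}\label{thm general}
Let $k\geq3$. In the Jack case and in the Macdonald case, there is a unique normalized $W\in\mathcal A_k$ such that
\begin{gather}
\mcL_1W=\mcL_2W=\dots=\mcL_kW,\label{eq gen 1}\\
W|_{x_3=\dots=x_k=0}=W|_{x_1=\dots=x_k=0}+\kappa\,t\,x_1x_2\,\Theta_3\cdots\Theta_kW.\label{eq gen 2}
\end{gather}
It satisfies $W|_{x_1=\dots=x_k=0}=\tau_k$.
\end{thm}

\subsection{Equations for connected series}
We return to the setting of Theorem \ref{thm main}. The quotient $H:=W/\tau$ deforms the series of rooted connected hypermaps. It satisfies a closed system of Tutte type.

\begin{thm}\label{thm connected}
The series $H$ is the unique element of $\KK[\bfp,\bfq,\bfr,x,y,z]\llbracket t\rrbracket$ such that
\begin{equation}\label{eq connected}
(\mcL_z-\mcL_x)H=tH\cdot\big(x\,\Theta_y\Theta_zH-z\,\Theta_x\Theta_yH\big),\qquad H|_{z=0}=1+txy\,\Theta_zH.
\end{equation}
Moreover, $\alpha\frac{\partial}{\partial t}\log\tau=\Theta_x\Theta_y\Theta_zH$.
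\end{thm}

We solve this system by the explicit recursion \eqref{eq recursion}. The recursion contains signs, and it does not prove the positivity conjectures of Goulden--Jackson and \'Sniady. See \cite{Moz26,Thi26} for recent work on these conjectures.

\subsection{Outline of the paper}
Section \ref{sec prelim} fixes notation, and Section \ref{sec eigen} constructs the eigenvectors of $\mcL$. Theorems \ref{thm main} and \ref{thm general} are proved in Section \ref{sec main}. Section \ref{sec comb} explains the equations combinatorially for $\alpha=1$. Section \ref{sec bounded}, which does not depend on Sections \ref{sec eigen}--\ref{sec comb}, proves Theorem \ref{thm bounded} and Corollary \ref{cor bounded}. Section \ref{sec connected} treats the connected series.

\section{Preliminaries}\label{sec prelim}

\subsection{Partitions}
We use the notation of \cite{Mac95} for partitions. We write $\lambda+s$ for the partition obtained by adding an addable box $s$ to $\lambda$, and $\lambda-r$ for the one obtained by deleting a removable box $r$. There is always one more addable box than there are removable boxes.

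The \emph{content} of the box $s$ in row $i$ and column $j$ is
$$c(s):=\alpha(j-1)-(i-1)\ \text{ (Jack case)},\qquad c(s):=\sfq^{j-1}\sft^{i-1}\ \text{ (Macdonald case)}.$$
The addable boxes of a given partition have distinct contents, also when $\alpha$ is a positive real number.

\subsection{Symmetric functions}\label{ssec sym}
Let $\mcP:=\KK[\bfp]$, graded by $\deg p_j=j$. To treat the two cases together, we write $F_\lambda$ for $J_\lambda$ or $\widetilde H_\lambda$. We define a scalar product for which the $p_\mu$ are orthogonal, an operator $\mcD$, and an algebra morphism $\omega:\mcP\to\KK$.

In the Jack case, $\langle p_\mu,p_\mu\rangle=z_\mu\alpha^{\ell(\mu)}$, $\omega(p_j)=\delta_{j,1}$, and
$$\mcD:=\frac12\sum_{i,j\geq1}\Big((i+j)p_ip_j\frac{\partial}{\partial p_{i+j}}+\alpha\, ij\,p_{i+j}\frac{\partial^2}{\partial p_i\partial p_j}\Big)+b\sum_{j\geq1}\binom j2p_j\frac{\partial}{\partial p_j}.$$
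In the Macdonald case, $\langle p_\mu,p_\mu\rangle=z_\mu\prod_i(-M_{\mu_i})$, $\omega(p_j)=1$, and $\mcD:=(1-\eta_0)/M_1$. This scalar product is $(-1)^n$ times the usual star product in degree $n$.

We use the following classical facts; see \cite{Sta89}, \cite[Chapter VI]{Mac95} and \cite{GHT99}.
\begin{enumerate}
\item[(F1)] The $F_\lambda$ form an orthogonal basis of $\mcP$, and $\omega(F_\lambda)=1$. The squared norm $\langle F_\lambda,F_\lambda\rangle$ is the denominator of the term indexed by $\lambda$ in $\tau_k$.
\item[(F2)] $\mcD F_\lambda=\big(\sum_{s\in\lambda}c(s)\big)F_\lambda$. In particular, $\mcD$ is self-adjoint.
\item[(F3)] The product $p_1F_\lambda$ is a linear combination of the $F_{\lambda+s}$, and all the coefficients are nonzero.
\end{enumerate}

\section{Eigenvectors of the operator \texorpdfstring{$\mcL$}{L}}\label{sec eigen}

No novelty is claimed for this section. In the Jack case, Lemma \ref{lem Pieri} goes back to \cite{CD22}, and Proposition \ref{prop basis} is essentially contained in \cite{NS13,MM22,Mic23}. Macdonald Lax operators are studied, in other normalizations, in \cite{NS14,Mic26}. We give one proof for both cases, in the normalization that we need.

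\subsection{Commutation relations}
Let $\mcV:=\mcP[x]$, graded by $\deg x=1$, with homogeneous components $\mcV_n$. We extend the scalar product by
$$\langle x^if,x^jg\rangle:=\delta_{i,j}\,\kappa^{-i}\langle f,g\rangle\qquad(f,g\in\mcP).$$
The operator $\mcL$ preserves the degree. It is self-adjoint, because $p_j^\perp=\alpha j\,\partial/\partial p_j$ in the Jack case and $\eta_n^\perp=\eta_{-n}$ in the Macdonald case. The definitions give
\begin{equation}\label{eq Lx}
\mcL\,x=x\,(\kappa\mcL+\beta)+\epsilon\,\Theta,
\end{equation}
where $(\beta,\epsilon)=(b,1)$ in the Jack case and $(\beta,\epsilon)=(0,-1)$ in the Macdonald case. For $f\in\mcP$, the polynomial $(\mcL f)|_{x=0}$ equals $0$ or $\eta_0f$, so
\begin{equation}\label{eq diag}
\langle\mcL F_\lambda,F_\mu\rangle=0\qquad\text{for }\lambda\neq\mu.
\end{equation}
We also have
\begin{equation}\label{eq omega}
\omega(\Theta v)=\omega(v|_{x=0})\qquad\text{for }v\in\mcV.
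\end{equation}
This is clear in the Jack case. In the Macdonald case it holds because $\omega(\eta(w)f)$ is the product of $1-w$ and a polynomial in $w^{-1}$ with constant term $\omega(f)$.

\begin{lem}\label{lem key}
For $n\geq1$ and $f\in\mcP$,
$$\mcD\,\Theta x^{n-1}f-\Theta x^{n-1}\mcD f=\sum_{i=0}^{n-1}\Theta\,x^{n-1-i}\mcL\,x^if.$$
\end{lem}

\begin{proof}
In the Jack case, the left-hand side is
$$[\mcD,p_n]f=b\binom n2p_nf+\frac n2\sum_{j=1}^{n-1}p_jp_{n-j}f+\alpha n\sum_{j\geq1}p_{n+j}\,j\frac{\partial f}{\partial p_j}.$$
The right-hand side has the same first and third terms. Its middle term is $\sum_{j=1}^{n-1}(n-j)p_jp_{n-j}f$, which agrees with the one above by the symmetry $j\leftrightarrow n-j$.

In the Macdonald case, the left-hand side is $[\eta_0,\eta_n]f/M_1$. Put $u=w/v$. Normal ordering gives $\eta(v)\eta(w)f=\zeta(u)N(v,w)$, where $N$ is symmetric in $v$ and $w$, and
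$$\zeta(u)=\frac{(1-u)(1-\kappa u)}{(1-\sfq u)(1-\sft u)}=1-\frac{M_1u}{(1-\sfq u)(1-\sft u)}$$
is expanded in powers of $u$. The right-hand side therefore equals
\begin{align*}
-\sum_{i=0}^{n-1}\sum_{j\geq0}\kappa^j\eta_{n-i+j}\eta_{i-j}f
&=-[v^nw^0]\sum_{i=0}^{n-1}u^{-i}\frac{\zeta(u)}{1-\kappa u}N
=\frac1{M_1}[v^nw^0](u^{-n}-1)(\zeta(u)-1)N\\
&=\frac1{M_1}\big([v^0w^n]-[v^nw^0]\big)(\zeta(u)-1)N .
\end{align*}
Since $N$ is symmetric, this is $[\eta_0,\eta_n]f/M_1$.
\end{proof}

\begin{lem}\label{lem Pieri}
There are nonzero scalars $a_{\lambda,s}$ such that, for all $m\geq0$,
$$\Theta\mcL^mF_\lambda=\sum_sc(s)^m\,a_{\lambda,s}\,F_{\lambda+s}.$$
\end{lem}

\begin{proof}
On $\mcP$, the operator $\Theta$ equals $p_1$ in the Jack case. In the Macdonald case it equals $-\eta_1=[\mcD,p_1]$, since $\eta(w)p_1=(p_1+M_1/w)\eta(w)$. The case $m=0$ thus follows from (F2) and (F3).

Define an operator $\hD$ on $\mcV=\mcP\oplus x\mcV$, by induction on the degree, by
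$$\hD|_{\mcP}=\mcD,\qquad \hD\,x=x\,(\hD+\mcL).$$
The same induction shows that $\hD$ is self-adjoint. For $f\in\mcP$ we have
$$(\hD+\mcL)x^{n-1}f=x^{n-1}\mcD f+\sum_{i=0}^{n-1}x^{n-1-i}\mcL x^if,$$
so Lemma \ref{lem key} says that $\mcD\,\Theta=\Theta(\hD+\mcL)$.

Let $\mathcal C:=[\hD,\mcL]$. The last relation and \eqref{eq Lx} give $\mathcal Cx=\kappa\,x\,\mathcal C$. If $\mathcal C$ vanishes on $\mcV_{n-1}$, it therefore vanishes on $x\mcV_{n-1}$. As $\mathcal C$ is skew-adjoint, $\mathcal C F_\lambda$ is then orthogonal to $x\mcV_{n-1}$ for $\lambda\vdash n$. It is also orthogonal to every $F_\mu$, by (F2) and \eqref{eq diag}. Hence $\mathcal C=0$ by induction, starting from $\mcV_{-1}=0$. It follows that, for $f\in\mcP$,
$$\Theta\mcL^{m+1}f=\Theta(\hD+\mcL)\mcL^mf-\Theta\mcL^m\hD f=\mcD\,\Theta\mcL^mf-\Theta\mcL^m\mcD f.$$
We conclude by (F2) and induction on $m$.
\end{proof}

\subsection{Two orthogonal bases}

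\begin{prop}\label{prop basis}
The space $\mcV_n$ has an orthogonal basis $(\psi_{\lambda,s})$, indexed by a partition $\lambda\vdash n$ and an addable box $s$, such that
\begin{equation}\label{eq psi}
\mcL\psi_{\lambda,s}=c(s)\psi_{\lambda,s},\qquad \psi_{\lambda,s}|_{x=0}=F_\lambda,\qquad\Theta\psi_{\lambda,s}=F_{\lambda+s}.
\end{equation}
For fixed $\lambda$, the span of the $\psi_{\lambda,s}$ has a second orthogonal basis, formed by $F_\lambda$ and the vectors $x\psi_{\lambda-r,r}$ for $r$ removable.
\end{prop}

\begin{proof}
Assume that the basis of $\mcV_{n-1}$ has been constructed; it is empty if $n=0$. For $\lambda\vdash n$, let $\mcZ_\lambda$ be the span of $F_\lambda$ and the $x\psi_{\lambda-r,r}$. As $\lambda$ varies, these vectors form an orthogonal basis of $\mcV_n$. By \eqref{eq Lx},
\begin{equation}\label{eq Lxpsi}
\mcL\,x\psi_{\lambda-r,r}=(\kappa c(r)+\beta)\,x\psi_{\lambda-r,r}+\epsilon F_\lambda\in\mcZ_\lambda.
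\end{equation}
By self-adjointness, \eqref{eq diag} and \eqref{eq Lxpsi}, the vector $\mcL F_\lambda$ is orthogonal to $\mcZ_\mu$ for $\mu\neq\lambda$. So $\mcZ_\lambda$ is stable under $\mcL$.

The addable boxes have distinct contents. Lemma \ref{lem Pieri} therefore shows that $\Theta$ maps the subspace $\KK[\mcL]F_\lambda$ of $\mcZ_\lambda$ onto the span of the $F_{\lambda+s}$. This span has the same dimension as $\mcZ_\lambda$. Hence $\KK[\mcL]F_\lambda=\mcZ_\lambda$, the map $\Theta$ is injective on $\mcZ_\lambda$, and it conjugates $\mcL$ to the operator $F_{\lambda+s}\mapsto c(s)F_{\lambda+s}$.

Let $\psi_{\lambda,s}\in\mcZ_\lambda$ be the preimage of $F_{\lambda+s}$. These eigenvectors have distinct eigenvalues, so they are orthogonal. Finally, $\psi_{\lambda,s}|_{x=0}$ is a multiple of $F_\lambda$, and the factor is $1$ by \eqref{eq omega} and (F1).
\end{proof}

\section{Proof of the main theorem}\label{sec main}

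We identify polynomials in the $k$ pairs $(\bfp^{(a)},x_a)$ with elements of $\mcV^{\otimes k}$. We write $N_{\lambda,s}:=\langle\psi_{\lambda,s},\psi_{\lambda,s}\rangle$, which is nonzero because the scalar product is nondegenerate.

\begin{proof}[Proof of Theorem \ref{thm general}]
\emph{Existence.} Set
\begin{equation}\label{eq W}
W:=\sum_{\lambda,s}\frac{t^{|\lambda|}}{N_{\lambda,s}}\,\psi_{\lambda,s}^{\otimes k}.
\end{equation}
This series is normalized, and it satisfies \eqref{eq gen 1} by \eqref{eq psi}. The tensor $\sum_ie_i\otimes e_i/\langle e_i,e_i\rangle$ does not depend on the choice of an orthogonal basis $(e_i)$ of $\mcZ_\lambda$. The two bases of Proposition \ref{prop basis} thus give
$$\sum_s\frac{\psi_{\lambda,s}^{\otimes2}}{N_{\lambda,s}}=\frac{F_\lambda^{\otimes2}}{\langle F_\lambda,F_\lambda\rangle}+\kappa\,x_1x_2\sum_r\frac{\psi_{\lambda-r,r}^{\otimes2}}{N_{\lambda-r,r}}.$$
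Tensor this identity with $t^{|\lambda|}F_\lambda^{\otimes(k-2)}$ and sum over $\lambda$. Since $F_\lambda=\psi_{\lambda,s}|_{x=0}=\Theta\psi_{\lambda-r,r}$, we get
$$W|_{x_3=\dots=x_k=0}=\tau_k+\kappa\,t\,x_1x_2\,\Theta_3\cdots\Theta_kW.$$
Setting $x_1=x_2=0$ gives $W|_{x_1=\dots=x_k=0}=\tau_k$, and \eqref{eq gen 2} follows.

\emph{Uniqueness.} Suppose that two normalized solutions differ. Let $X$ be the lowest nonzero component of their difference for the degree in $(\bfp^{(1)},x_1)$, and let $n\geq1$ be its degree. Then $X$ satisfies \eqref{eq gen 1}. By \eqref{eq gen 2} and the minimality of $n$, the polynomial $f:=X|_{x_3=\dots=x_k=0}$ involves neither $x_1$ nor $x_2$.

Write $f=\sum_{\lambda\vdash n}F_\lambda\otimes f_\lambda$. We have $\mcL_1f=\mcL_2f$, and the right-hand side does not involve $x_1$. Given $\lambda\vdash n$, choose a removable box $r$ and take the scalar product with $x\psi_{\lambda-r,r}$ in the first factor. By self-adjointness and \eqref{eq Lxpsi}, we obtain $\epsilon\langle F_\lambda,F_\lambda\rangle f_\lambda=0$. Hence $f=0$.

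By \eqref{eq gen 1}, $X$ is a combination over $\KK[t^{\pm1}]$ of the tensors $\psi_{\lambda^1,s_1}\otimes\dots\otimes\psi_{\lambda^k,s_k}$ with $c(s_1)=\dots=c(s_k)$. Setting $x_3=\dots=x_k=0$ sends such a tensor to
$$\psi_{\lambda^1,s_1}\otimes\psi_{\lambda^2,s_2}\otimes F_{\lambda^3}\otimes\dots\otimes F_{\lambda^k}.$$
These images are linearly independent, because $s_a$ is determined by $\lambda^a$ and $c(s_1)$. So $f=0$ implies $X=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm main}]
Part (1) is the Jack case of Theorem \ref{thm general} with $k=3$. The operator $\mcT$ of \eqref{eq G tau} shifts $q_1$ and $r_1$ by $1/t$ and multiplies by $\exp(-p_1/(\alpha t))$. It is a bijection of $\mathcal A$ that preserves the set of normalized series. It commutes with multiplication by the catalytic variables and with setting them to zero. From \eqref{eq L Jack},
\begin{gather*}
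\mcT\mcL_x=\Big(\mcL_x+\frac xt\Big)\mcT,\qquad\mcT\mcL_y=\Big(\mcL_y+\frac{\nabla_y}t\Big)\mcT,\qquad\mcT\mcL_z=\Big(\mcL_z+\frac{\nabla_z}t\Big)\mcT,\\
\mcT\Theta_zW=\Theta_z\mcT W+\frac1t(\mcT W)|_{z=0}.
\end{gather*}
So $W$ satisfies \eqref{eq main W} if and only if $R=\mcT W$ satisfies \eqref{eq main R}. For the normalized solution, $R(0,0,0)=\mcT\tau=G$.
\end{proof}

\section{Combinatorial proof of the equations for \texorpdfstring{$\alpha=1$}{alpha=1}}\label{sec comb}

An oriented hypermap with edges labelled $0,1,\dots,n$ is encoded by a triple of permutations of these labels with $\sigma_1\sigma_2\sigma_3=1$. We regard the edge $0$ as the root. Let $\wt_x(\sigma)$ be the product of $x^{l-1}$ for the cycle of $\sigma$ containing $0$ and of $p_l$ for each other cycle, where $l$ is the length of the cycle. Define $\wt_y$ and $\wt_z$ in the same way.

\begin{prop}
For $\alpha=1$,
$$W=\sum_{n\geq0}\frac{t^n}{n!}\sum_{\sigma_1\sigma_2\sigma_3=1}\wt_x(\sigma_1)\wt_y(\sigma_2)\wt_z(\sigma_3),$$
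where the $\sigma_a$ are permutations of $\{0,\dots,n\}$.
\end{prop}

\begin{proof}
The right-hand side is normalized, so it suffices to check \eqref{eq main W} for it. Multiplying $\sigma$ by a transposition $(0\,j)$ either cuts the cycle of $0$ or joins it to another cycle. These cases give the two sums in \eqref{eq L Jack}, so
$$\mcL_x\wt_x(\sigma)=\sum_{j=1}^n\wt_x(\sigma\,(0\,j))=\sum_{j=1}^n\wt_x((0\,j)\,\sigma).$$
Applying $\mcL_x$ or $\mcL_y$ therefore gives the same series, which counts the tuples $(\sigma_1,j,\sigma_2,\sigma_3)$ with $\sigma_1(0\,j)\sigma_2\sigma_3=1$. The same argument applies to $\mcL_y$ and $\mcL_z$.

Setting $z=0$ selects the triples with $\sigma_3(0)=0$. Those in which all three permutations fix $0$ contribute $W(0,0,0)$. For the others, $j:=\sigma_2(0)$ is nonzero and $\sigma_1(j)=0$. Erasing $0$ from the cycles gives the triple $(\sigma_1(0\,j),(0\,j)\sigma_2,\sigma_3)$ on $\{1,\dots,n\}$, which we root at $j$. This is a bijection onto the triples of product $1$ on $\{1,\dots,n\}$ with a choice of root. The root cycles of the first two permutations each lose one element, and an ordinary cycle of the third becomes its root cycle. As there are $n$ choices of $j$, these triples contribute $txy\,\Theta_zW$.
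\end{proof}

\section{Equations of bounded degree}\label{sec bounded}

In this section $t=1$ and we are in the Jack case. In the Schur basis, an operator of bounded degree moves a bounded number of particles in each of $k$ Maya diagrams. If the $k$ moves use disjoint sites, a majority vote recovers the initial diagram, and this prevents cancellations between different $\lambda$. Most of the work is to reduce to that situation.

\subsection{Local matrices}
We use the infinite wedge space; see \cite[Appendix A]{Oko01}. A \emph{Maya diagram} is a set $S\subset\ZZ$ whose symmetric difference $S\triangle\ZZ_{<0}$ is finite. It can be written uniquely as $S=\{\lambda_i-i+e:i\geq1\}$, where $\lambda$ is a partition and $e\in\ZZ$ is the \emph{charge}. The wedge space has a basis $|S\rangle$ indexed by Maya diagrams. Let $\gamma_u$ and $\gamma_u^*$ be the fermionic operators that create and remove a particle at the site $u$, and let $E_{uv}:=\gamma_u\gamma_v^*$. In each charge, identify $|S\rangle$ with the Schur function $s_\lambda$. The Murnaghan--Nakayama rule then reads
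\begin{equation}\label{eq MN}
p_j=\sum_{u\in\ZZ}E_{u+j,u},\qquad j\frac{\partial}{\partial p_j}=\sum_{u\in\ZZ}E_{u-j,u}.
\end{equation}

Let $B$ be a complex matrix whose rows and columns are indexed by $k$-tuples of partitions. We extend it to $k$-tuples of Maya diagrams, by letting it preserve the $k$ charges and act in the same way for all their values.

\begin{defi}
The matrix $B$ is \emph{$d$-local} if each finite set of entries of its extension agrees with the corresponding entries of some noncommutative polynomial of degree at most $d$ in the operators $E_{uv}$ of the $k$ factors. It is \emph{local} if it is $d$-local for some $d$.
\end{defi}

We write $C(\lambda)$ for the sum of the contents of $\lambda$ at $\alpha=1$.

\begin{lem}\label{lem local}
Local matrices form a vector space, and the following hold.
\begin{enumerate}
\item The matrix in the Schur basis of an operator of bounded degree with complex coefficients is local.
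\item If $B$ and $B'$ are local and $B'$ preserves the size of each partition, then $BB'$ is local.
\item Let $k=1$, let $B$ be local and size-preserving, and let $\phi:\ZZ\to\CC$ be any function. Then the matrix with entries $\phi(C(\mu)-C(\lambda))B_{\mu\lambda}$ is local.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion is clear. For (1), only finitely many terms of the operator, and finitely many terms of the sums \eqref{eq MN}, contribute to a given finite set of entries.

The operator $E_{uv}$ changes the size by $u-v$. So a size-preserving local matrix can be approximated using size-preserving monomials only. For (2), each chosen column lies in a finite-dimensional block with fixed sizes and charges. Approximate $B'$ in this way on these blocks, and approximate $B$ on the entries from these blocks to the chosen rows. The product of the two polynomials has the required entries.

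For (3), a size-preserving monomial $\prod_iE_{u_iv_i}$ changes $C$ by $\frac12\sum_i(u_i^2-v_i^2)$, whatever the charge. It suffices to multiply it by the value of $\phi$ at this integer.
\end{proof}

A \emph{move} is a pair $m=(I,J)$ of disjoint finite subsets of $\ZZ$ of equal cardinality. Its support is $\supp m:=I\cup J$. It \emph{applies} to $S$ if $J\subset S$ and $I\cap S=\emptyset$. In that case, the operator $\gamma_m:=\prod_{u\in I}\gamma_u\prod_{v\in J}\gamma_v^*$, with factors in increasing order, sends $|S\rangle$ to $\pm|S\triangle\supp m\rangle$.

For a tuple of moves $\bfm=(m_1,\dots,m_k)$, put $|\bfm|:=\sum_a|\supp m_a|$. When each $m_a$ applies to $S_a$, let
$$f_\bfm(S_1,\dots,S_k):=\text{the coefficient of }\bigotimes_a\gamma_{m_a}|S_a\rangle\text{ in }B\bigotimes_a|S_a\rangle .$$
Up to sign, these numbers are all the entries of $B$ between tuples with the same charges. The extension of $B$ commutes with translation in each factor. So for $\bfh\in\ZZ^k$,
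\begin{equation}\label{eq translation}
f_{(m_1+h_1,\dots,m_k+h_k)}(S,\dots,S)=f_\bfm(S-h_1,\dots,S-h_k).
\end{equation}

We use the coordinates $\nu_{a,v}:=\mathbf 1_{v\in S_a}-\mathbf 1_{v<0}$. By a \emph{polynomial of degree at most $d$}, we mean a possibly infinite linear combination of monomials of degree at most $d$ in the $\nu_{a,v}$. It can be evaluated on any tuple of Maya diagrams, since only finitely many coordinates are nonzero.

\begin{lem}\label{lem poly}
If $B$ is $d$-local, then each $f_\bfm$ is a polynomial of degree at most $d$, and $f_\bfm=0$ when $|\bfm|>2d$.
\end{lem}

\begin{proof}
In a nonzero monomial in the $E_{uv}$, group the fermionic operators by site. Up to sign, each site that occurs contributes $\gamma_u$, $\gamma_u^*$, $\gamma_u\gamma_u^*=\mathbf 1_{u\in S}$ or $\gamma_u^*\gamma_u=\mathbf 1_{u\notin S}$. This proves both claims for polynomials in the $E_{uv}$. In general, M\"obius inversion expands $f_\bfm$ uniquely in square-free monomials in the $\nu_{a,v}$ with $v\notin\supp m_a$. Each coefficient depends on finitely many entries of $B$, so the claims pass to $B$.
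\end{proof}

\subsection{Two lemmas on difference equations}
Let $\mathcal E$ be the space of all functions $\ZZ^n\to\CC$. It is a module over the Laurent polynomial ring $\mathcal R$ spanned by the translations $T_v$, $v\in\ZZ^n$. Fix a finite family of subgroups $\Lambda_A\subset\ZZ^n$. Let $\mathfrak a_A$ be the ideal generated by the $1-T_v$ for $v\in\Lambda_A$, and let $\mathcal E_A$ be the submodule of functions killed by some power of $\mathfrak a_A$. A \emph{hyperplane} is the zero set in $\ZZ^n$ of a nonconstant affine form.

The first lemma uses elimination by finite differences, a classical method for functional equations of Pexider type.

\begin{lem}\label{lem hyperplanes}
Let $\Phi_A\in\mathcal E_A$, and assume that $\sum_A\Phi_A$ vanishes outside the union of a finite family of hyperplanes. Then there exist $\Psi_A\in\mathcal E_A$ with $\sum_A\Psi_A=0$, such that each $\Phi_A-\Psi_A$ is supported on the hyperplanes of the family that are stable under $\Lambda_A$.
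\end{lem}

\begin{proof}
We use induction on the number of hyperplanes; there is nothing to prove if there are none. Put $\Phi:=\sum_A\Phi_A$, and choose $N$ with $\mathfrak a_A^N\Phi_A=0$ for all $A$. Let $\Pi$ be one of the hyperplanes, and let $\Pi^\circ$ be the set of its points that lie on no other. Call $A$ \emph{parallel} if $\Pi$ is stable under $\Lambda_A$. For every other $A$, choose $v_A\in\Lambda_A$ that does not preserve $\Pi$.

Let $Y\subset\Pi^\circ$ be finite. We can choose integers $n_A$ such that $u+\sum_Aj_An_Av_A$ lies on none of the hyperplanes, for all $u\in Y$ and all nonzero tuples $(j_A)$ with $0\leq j_A\leq N$. Indeed, each of these finitely many conditions asks that an affine form in $(n_A)$ be nonzero. For $\Pi$ this form has a nonzero linear part, and for the other hyperplanes it has a nonzero constant term. Let $K:=\prod_A(1-T_{n_Av_A})^N$, the product being over the non-parallel $A$. Then
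$$\Phi=K\Phi=\sum_{A\text{ parallel}}K\Phi_A\qquad\text{on }Y.$$

Now consider the following linear system in the values of functions $\Xi_A:\Pi\to\CC$, for $A$ parallel:
$$\mathfrak a_A^N\,\Xi_A=0\ \text{ on }\Pi,\qquad\sum_A\Xi_A=\Phi\ \text{ on }\Pi^\circ.$$
Each equation involves finitely many unknowns, and we have just shown that each finite subsystem has a solution. Over a field, this implies that the whole system has one. Extend $\Xi_A$ by zero to get an element of $\mathcal E_A$, and subtract it from $\Phi_A$. The new sum is supported on the remaining hyperplanes, and the induction hypothesis applies.
\end{proof}

\begin{lem}\label{lem divisible}
Let $\Psi_A\in\mathcal E_A$ satisfy $\sum_A\Psi_A=0$, and let $K\in\mathcal R$ be nonzero. Then there exist $\Xi_A\in\mathcal E_A$ with $\sum_A\Xi_A=0$ and $K\Xi_A=\Psi_A$ for all $A$.
\end{lem}

\begin{proof}
The module $\mathcal E=\operatorname{Hom}_\CC(\mathcal R,\CC)$ is injective, and $\mathcal R$ is a Noetherian domain. By Matlis' theorem \cite[Theorems 18.4 and 18.5]{Mat86}, $\mathcal E$ is a direct sum of injective hulls $\mathcal I_i$ of modules $\mathcal R/\mathfrak p_i$ with $\mathfrak p_i$ prime. Each element of $\mathcal I_i$ is killed by a power of $\mathfrak p_i$, and the elements outside $\mathfrak p_i$ act bijectively on $\mathcal I_i$. So $\mathcal E_A$ is the sum of those $\mathcal I_i$ for which $\mathfrak a_A\subset\mathfrak p_i$.

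It follows that the kernel of the sum map $\bigoplus_A\mathcal E_A\to\mathcal E$ is a direct sum of copies of the $\mathcal I_i$. An injective module over a domain is divisible, so this kernel is divisible.
\end{proof}

\subsection{Separating the moves}
Fix a tuple of moves $\bfm$. We call $\bfh\in\ZZ^k$ \emph{separating} if the sets $\supp m_a+h_a$ are pairwise disjoint. We call a pair $(\bfh,S)$ \emph{admissible} if $m_a$ applies to $S-h_a$ for every $a$. Every separating $\bfh$ belongs to some admissible pair.

\begin{prop}\label{prop sliding}
Let $f(\bfh;S_1,\dots,S_k)$ be a polynomial of degree at most $d$ whose coefficients are polynomials in $\bfh$ of uniformly bounded degree. Put
$$g(\bfh,S):=f(\bfh;S-h_1,\dots,S-h_k).$$
If $g$ vanishes on the admissible pairs with $\bfh$ separating, then it vanishes on all admissible pairs.
\end{prop}

\begin{proof}
We use induction on $d$. If $d=0$, then $g$ is a polynomial in $\bfh$ that vanishes outside finitely many hyperplanes, so $g=0$. Let $d\geq1$. We will lower the degree of $f$ without changing $g$ on admissible pairs.

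\emph{Step 1: the top coefficients.} For a map $A:\{1,\dots,d\}\to\{1,\dots,k\}$, put $\bfh_A:=(h_{A(1)},\dots,h_{A(d)})$. Write the part of degree $d$ of $f$ as
\begin{equation}\label{eq top}
\sum_A\sum_{\bfv\in\ZZ^d}\Phi_A(\bfv+\bfh_A,\bfh)\prod_{i=1}^d\nu_{A(i),v_i},
\end{equation}
with coefficients that are symmetric under permutations of the pairs $(A(i),v_i)$. This defines functions $\Phi_A(\bfu,\bfh)$ on $\ZZ^d\times\ZZ^k$.

We apply the previous subsection with $\Lambda_A:=\{(\bfh_A,\bfh):\bfh\in\ZZ^k\}$. A function $\Phi$ lies in $\mathcal E_A$ exactly when $\Phi(\bfv+\bfh_A,\bfh)$ is a polynomial in $\bfh$ of degree bounded independently of $\bfv$. In particular, $\Phi_A\in\mathcal E_A$.

Suppose that $\bfh$ is separating, and that $u_1,\dots,u_d$ are distinct sites outside the sets $\supp m_a+h_a$. Adding these sites to $S$, or removing them, preserves admissibility. So the $d$-fold finite difference of $g$ with respect to these sites is zero. This difference equals $d!\sum_A\Phi_A(\bfu,\bfh)$. Hence $\sum_A\Phi_A$ is supported on the hyperplanes
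$$u_i=u_j,\qquad u_i=h_a+v,\qquad h_a+v=h_{a'}+v',$$
where $i\neq j$, $a\neq a'$, $v\in\supp m_a$ and $v'\in\supp m_{a'}$. The first is stable under $\Lambda_A$ only if $A(i)=A(j)$, the second only if $A(i)=a$, and the third never.

Lemma \ref{lem hyperplanes} now gives $\Psi_A\in\mathcal E_A$ with $\sum_A\Psi_A=0$, such that $(\Phi_A-\Psi_A)(\bfv+\bfh_A,\bfh)$ vanishes unless
\begin{equation}\label{eq degenerate}
(A(i),v_i)=(A(j),v_j)\text{ for some }i\neq j,\quad\text{or}\quad v_i\in\supp m_{A(i)}\text{ for some }i.
\end{equation}

\emph{Step 2: a polynomial that does not contribute to $g$.} Let $K$ be the product of the backward differences in $u_1,\dots,u_d$. Lemma \ref{lem divisible} gives $\Xi_A\in\mathcal E_A$ with $\sum_A\Xi_A=0$ and $K\Xi_A=\Psi_A$. For a Maya diagram $S$, the function $\delta_S(v):=\mathbf 1_{v\in S}-\mathbf 1_{v+1\in S}$ has finite support. Set
$$f'(\bfh;S_1,\dots,S_k):=\sum_A\sum_{\bfv\in\ZZ^d}\Xi_A(\bfv+\bfh_A,\bfh)\prod_{i=1}^d\delta_{S_{A(i)}}(v_i).$$
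Since $\delta_{S_a}(v)=\nu_{a,v}-\nu_{a,v+1}+\mathbf 1_{v=-1}$, this is a polynomial of the type allowed in the statement. By summation by parts, its part of degree $d$ is \eqref{eq top} with $\Psi_A$ in place of $\Phi_A$. Moreover, for all $\bfh$ and $S$,
$$f'(\bfh;S-h_1,\dots,S-h_k)=\sum_{\bfu\in\ZZ^d}\Big(\sum_A\Xi_A(\bfu,\bfh)\Big)\prod_{i=1}^d\delta_S(u_i)=0.$$

\emph{Step 3: lowering the degree.} Replacing $f$ by $f-f'$ does not change $g$. By \eqref{eq degenerate}, each monomial of degree $d$ in $f-f'$ contains either a square $\nu_{a,v}^2$ or a variable $\nu_{a,v}$ with $v\in\supp m_a$. On Maya diagrams, $\nu_{a,v}^2=\pm\nu_{a,v}$, with a sign that depends only on $v$. A variable of the second kind is constant on the diagrams to which $m_a$ applies. These substitutions give a polynomial of degree at most $d-1$ that defines the same function $g$ on admissible pairs.
\end{proof}

\begin{prop}\label{prop majority}
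Let $k\geq3$, let $B$ be a local matrix with finitely many nonzero entries in each row, and let $w_\lambda$ be nonzero complex numbers. If $\sum_\lambda w_\lambda\,B\,s_\lambda^{\otimes k}=0$, then $B\,s_\lambda^{\otimes k}=0$ for every $\lambda$.
\end{prop}

\begin{proof}
Suppose not. By Lemma \ref{lem poly}, there is a largest integer $\rho$ such that $f_\bfm(S,\dots,S)\neq0$ for some $S$ and some $\bfm$ with $|\bfm|=\rho$.

First, let $\bfm$ be any tuple of moves with pairwise disjoint supports and $|\bfm|=\rho$, all of which apply to $S$. Put $S_a:=S\triangle\supp m_a$. At each site, $S$ disagrees with at most one of the $S_a$. At a site where another diagram $S'$ differs from $S$, the diagram $S'$ therefore disagrees with at least $k-1\geq2$ of them. Hence
$$\sum_a|S'\triangle S_a|>\sum_a|S\triangle S_a|=\rho\qquad\text{for }S'\neq S.$$
By the maximality of $\rho$, the entry of $B$ from $(S',\dots,S')$ to $(S_1,\dots,S_k)$ is zero. So only one $\lambda$ contributes to the coefficient of $(S_1,\dots,S_k)$ in the hypothesis. As $w_\lambda\neq0$, we get $f_\bfm(S,\dots,S)=0$.

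Now let $\bfm$ be any tuple with $|\bfm|=\rho$. By \eqref{eq translation} and the previous paragraph, $f_\bfm(S-h_1,\dots,S-h_k)$ vanishes on the admissible pairs with $\bfh$ separating. By Lemma \ref{lem poly} and Proposition \ref{prop sliding}, it also vanishes on the admissible pairs with $\bfh=0$. This contradicts the choice of $\rho$.
\end{proof}

\subsection{End of the proof}
Let $P_\lambda$ be the monic Jack polynomial, and let $U$ be the matrix of the map $s_\lambda\mapsto P_\lambda$ in the Schur basis. It is unitriangular for the dominance order, has no pole at $\alpha=1$, and equals the identity there \cite[VI.10]{Mac95}. Expand it as $U=\sum_{m\geq0}b^mU_m$.

\begin{lem}\label{lem U}
Each matrix $U_m$ is local.
\end{lem}

\begin{proof}
Write $\mcD=\mcD_0+b\mcD_1$. Both terms are local by Lemma \ref{lem local}(1), and $\mcD_0s_\lambda=C(\lambda)s_\lambda$. By (F2), $\mcD U=U(\mcD_0+b\Delta)$ for a diagonal complex matrix $\Delta$. Hence $\mcD_1$ is triangular with diagonal part $\Delta$. The function $C$ is strictly increasing for the dominance order. So $\Delta$ is obtained from $\mcD_1$ by keeping the entries with $C(\mu)=C(\lambda)$, and it is local by Lemma \ref{lem local}(3).

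For $m\geq1$, comparing coefficients of $b^m$ gives
$$(C(\mu)-C(\lambda))\,(U_m)_{\mu\lambda}=(U_{m-1}\Delta-\mcD_1U_{m-1})_{\mu\lambda}.$$
Since $U_m$ is strictly triangular, $(U_m)_{\mu\lambda}=0$ when $C(\mu)=C(\lambda)$. The lemma follows by induction from Lemma \ref{lem local}(2) and (3), with $\phi(0)=0$ and $\phi(n)=1/n$ otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm bounded}]
The condition is clearly sufficient. We have $\tau_k=\sum_\lambda w_\lambda(b)P_\lambda^{\otimes k}$, where $w_\lambda(b)$ is regular and nonzero at $b=0$. For $\alpha=1$, the converse follows from Lemma \ref{lem local}(1) and Proposition \ref{prop majority}.

For $b$ formal, write $\mcQ\,U^{\otimes k}=\sum_{m\geq0}b^mB_m$. Each $B_m$ is local by Lemmas \ref{lem local} and \ref{lem U}, and has finitely many nonzero entries in each row. Suppose that $\mcQ\tau_k=0$ and that $\mcQ P_\lambda^{\otimes k}\neq0$ for some $\lambda$. Let $m$ be minimal such that $B_ms_\lambda^{\otimes k}\neq0$ for some $\lambda$. The coefficient of $b^m$ in the equation $\mcQ\tau_k=0$ is then
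$$\sum_\lambda w_\lambda(0)\,B_m\,s_\lambda^{\otimes k}=0.$$
This contradicts Proposition \ref{prop majority}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor bounded}]
By Theorem \ref{thm bounded}, every equation of bounded degree satisfied by $\tau$ is satisfied by $\tau+J_\lambda^{\otimes3}$. This series agrees with $\tau$ in all degrees less than $|\lambda|$ in $\bfp$, and $\lambda$ is arbitrary.

For $G$, consider the power series in the variables other than $q_1,r_1$ whose coefficients are polynomials in $q_1,r_1$. Both $\mcT^{\pm1}$ and the operators of bounded degree act on this space. The operator $\mcT^{-1}\mcQ\mcT$ is obtained from $\mcQ$ by replacing $q_1$, $r_1$ and $\partial/\partial p_1$ with $q_1-1$, $r_1-1$ and $\partial/\partial p_1-1/\alpha$. So it has bounded degree whenever $\mcQ$ does. Hence $\mcQ G=0$ implies $\mcQ(G+\mcT J_\lambda^{\otimes3})=0$, and we conclude as before.
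\end{proof}

\section{Equations for connected series}\label{sec connected}

\begin{proof}[Proof of Theorem \ref{thm connected}]
The adjoint of $\Theta:\mcV\to\mcP$ is $\Theta^\perp=\alpha\sum_{j\geq1}x^{j-1}j\,\partial/\partial p_j$. By Proposition \ref{prop basis},
$$\Theta^\perp J_\lambda=\sum_r\frac{j_\lambda}{N_{\lambda-r,r}}\,\psi_{\lambda-r,r}.$$
Comparing with \eqref{eq W}, we get
\begin{equation}\label{eq rooting}
\Theta_x^\perp\tau=t\,\Theta_y\Theta_zW=t\,\tau\,\Theta_y\Theta_zH.
\end{equation}
The operator $\Theta\Theta^\perp$ multiplies an element of degree $n$ by $\alpha n$. Applying $\Theta_x$ to \eqref{eq rooting} thus gives the formula for $\alpha\frac{\partial}{\partial t}\log\tau$.

Since $\tau$ does not involve $x$, the Leibniz rule and \eqref{eq rooting} give
$$\mcL_x(\tau H)=\tau\,\mcL_xH+xH\cdot\Theta_x^\perp\tau=\tau\big(\mcL_xH+txH\cdot\Theta_y\Theta_zH\big).$$
The same holds with $x$ and $z$ exchanged, because \eqref{eq W} is symmetric. Dividing \eqref{eq main W} by $\tau$, we obtain \eqref{eq connected}.

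It remains to solve \eqref{eq connected}. Write $H=\sum_nt^nH_n$. The equations express
$$X_n:=(\mcL_z-\mcL_x)H_n\qquad\text{and}\qquad Y_n:=H_n|_{z=0}$$
in terms of $H_0,\dots,H_{n-1}$. We have $\mcL_z-\mcL_x=r_1\nabla_z+\mathcal M$, where $\mathcal M$ does not raise the degree in $r_1$. Applying $z\nabla_{r_1}$ to the definition of $X_n$ gives
$$H_n-Y_n+z\nabla_{r_1}\mathcal MH_n=z\nabla_{r_1}X_n.$$
The operator $z\nabla_{r_1}\mathcal M$ strictly lowers the degree in $r_1$. Hence
\begin{equation}\label{eq recursion}
H_n=\sum_{m\geq0}\big(-z\nabla_{r_1}\mathcal M\big)^m\big(Y_n+z\nabla_{r_1}X_n\big),
\end{equation}
where the sum is finite. This proves uniqueness.
\end{proof}

For example, $H_0=1$, $X_1=xq_1r_1-zp_1q_1$ and $Y_1=xyr_1$. Formula \eqref{eq recursion} gives $H_1=xyr_1+xzq_1+yzp_1+b\,xyz$, in agreement with the expansion of $W$ in the introduction.

\end{document}
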